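\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\F}{\mathbf{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\spi}{\mathrm{s}\pi}
\newcommand{\hchi}{\widehat{\chi}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\tr}{\operatorname{tr}}

\title{Word Measures on Symmetric Groups\\ and the Stable Primitivity Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $w$ be a word in a free group and $\chi$ a non-trivial stable irreducible character of the symmetric groups. Puder and Shomroni conjectured that the expected value of $\chi$ on a $w$-random permutation is $O((\dim\chi)^{-\spi(w)})$, where $\spi$ is Wilton's stable primitivity rank, and proved analogous statements for wreath products. Cassidy proved the bound $O((\dim\chi)^{-1})$ for all non-powers, and Ta Shma proved the conjecture for generic words.

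We disprove the conjecture and show that Cassidy's exponent is optimal however large $\spi(w)$ is: for all $\varepsilon>0$ and $R$, there are a word with $\spi(w)\ge R$ and a stable irreducible character whose expected value decays no faster than $(\dim\chi)^{-1-\varepsilon}$. We also show that the standard character is the only one for which the conjectured bound holds for every word.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix a word $w$ in a free group $\F$. Replacing its letters by independent, uniformly random elements of $S_N$ produces a \emph{$w$-random permutation}, and we write $\E_w$ for the corresponding expectation. A partition $\mu\vdash d$ determines a \emph{stable irreducible character} $\chi_\mu$ of $S_\bullet=\{S_N\}_N$. On $S_N$ this is the character of the partition $(N-d,\mu_1,\mu_2,\ldots)$, and its dimension is $\Theta(N^d)$. For large $N$, the expectation $\E_w[\chi_\mu]$ is a rational function of $N$ \cite{HP}. So for $\mu\neq\emptyset$ we may define $\beta(w,\chi_\mu)$ by
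\[
\E_w[\chi_\mu]=\Theta\big((\dim\chi_\mu)^{-\beta(w,\chi_\mu)}\big),
\]
with $\beta=\infty$ if the rational function is zero.

Exponents of this kind often have a topological meaning. Puder and Parzanchevski \cite{PP} proved that $\beta(w,\chi_{(1)})=\pi(w)-1$, where $\pi$ is the primitivity rank. Magee and Puder \cite{MP} proved that the smallest exponent of a stable polynomial character of the unitary groups is twice the stable commutator length. Puder and Shomroni \cite[Thm.~1.5]{PS1} found the same phenomenon in the groups $C_m\wr S_\bullet$ for every $m\ne1$: the smallest exponent in a natural family of stable characters is their stable mod-$m$ primitivity rank. The missing case $m=1$ is that of the symmetric groups themselves. The candidate invariant there is Wilton's \emph{stable primitivity rank} $\spi(w)$ \cite{Wilton}, which satisfies $\spi(w)\le\pi(w)-1$ and is recalled in \S\ref{subsec:diagrams}.

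\begin{conjecture}[{\cite[Conj.~1.2]{PS1}}]\label{conj:PS}
Every word $w$ satisfies $\inf_{\mu\ne\emptyset}\beta(w,\chi_\mu)=\spi(w)$.
\end{conjecture}

Considerable evidence supports this conjecture. Puder and Shomroni \cite[Thms.~1.2 and 1.5]{PS2} proved that $\beta\ge\spi$ for the stable characters of $G\wr S_\bullet$ that do not involve the trivial character of $G$, and that $\spi$ is the minimum of these exponents as $G$ ranges over the symmetric groups. For $S_\bullet$ itself, Hanany and Puder \cite{HP} and Cassidy \cite{Cassidy} proved, respectively, that every non-power $w\neq1$ and every $\mu\ne\emptyset$ satisfy
\begin{equation}\label{eq:known}
\beta(w,\chi_\mu)\ge\frac{\pi(w)-1}{|\mu|}\qquad\text{and}\qquad\beta(w,\chi_\mu)\ge1.
\end{equation}
Cassidy's bound settles the conjecture in rank two. Recently, Ta Shma \cite{TaShma} proved it for generic words, and for all words of length at most $10$ in rank four. He also refuted the older version of \cite{HP}, which has $\pi-1$ in place of $\spi$, while Conjecture \ref{conj:PS} remained open.

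We show that Conjecture \ref{conj:PS} fails by as much as Cassidy's bound allows.

\begin{thm}\label{thm:main}
For every $\varepsilon>0$ and $R\geq 1$ there are a word $w$ in a free group of finite rank and an integer $n\ge1$ such that
\[
\spi(w)\ge R\qquad\text{and}\qquad\beta(w,\chi_{(n)})\le1+\varepsilon.
\]
\end{thm}

A word with $\spi(w)\ge1$ is a non-trivial non-power, so together with \eqref{eq:known} we obtain the following.

\begin{cor}\label{cor:sharp}
For every $R\ge1$,
\[
\inf\big\{\beta(w,\chi_\mu)\ \big|\ \spi(w)\ge R,\ \mu\ne\emptyset\big\}=1.
\]
\end{cor}

In particular, the hypothesis $m\neq1$ in \cite[Thm.~1.5]{PS1} cannot be removed, the more detailed \cite[Conj.~4.14]{PS1} is false, and $\spi$ is not a universal lower bound for stable exponents, which answers \cite[Ques.~1.7]{PS1}. As $S_N$ is a quotient of $G\wr S_N$, the bound $\beta\geq\spi$ fails in $G\wr S_\bullet$ for every compact group $G$.

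By \eqref{eq:known}, the degree $n$ in Theorem \ref{thm:main} must grow with $R$. One may therefore ask for which \emph{fixed} $\mu\ne\emptyset$ the inequality $\beta(w,\chi_\mu)\ge\spi(w)$ holds for all words. It holds for $\mu=(1)$ by \cite{PP}, and we show that it holds in no other case.

\begin{thm}\label{thm:every}
Let $\mu\vdash d$ with $d\ge2$. There are words $w$, with $\spi(w)$ finite and arbitrarily large, such that
\[
\spi(w)\ge\Big(1+\frac1{4d}\Big)\beta(w,\chi_\mu).
\]
If $\mu=(d)$ and $d$ is a power of two, the same holds with the factor $\frac16\log_2d$.
\end{thm}

\subsection{The idea of the construction}

Our words have one expensive part and many cheap parts. The expensive part consists of long words in $k$ letters, with $k$ very large, which detect the common fixed points of $k$ permutations. In the random model, such a point costs a factor of about $N^{-k}$. In the graphs defining $\spi$, its counterpart is a vertex of degree $2k$, which costs about $k$ in Euler characteristic.

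A cheap part demands that $m$ distinct edges of a permutation $x$ be attached to the expensive points through auxiliary edges. In the graphs defining $\spi$, these $x$-edges must link up into cycles. A stable character of degree $m$ does not insist on this: if the edges fail to link up, its expectation merely loses a power of $N$ that is independent of $k$ (Lemma \ref{lem:theta}). So in the random model a single expensive point meets all the demands. In a graph, demands of different sizes $m$ call for incompatible densities of auxiliary edges, and $L$ different scales multiply the cost by a constant times $L$. Finally, a dilution operation divides both costs by a common factor, while adding only $1$ to $\beta$.

\subsection{Paper organization}

After the preliminaries in \S\ref{sec:prelim}, we study two operations on words in \S\ref{sec:operations}. Section \ref{sec:proofs} constructs the words and proves Theorems \ref{thm:main} and \ref{thm:every}, assuming Proposition \ref{prop:rigid}, which provides the expensive part. That proposition is proved in \S\ref{sec:rigid}, and \S\ref{sec:open} lists some open questions.

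\subsection*{Notation}

We write $[n]=\{1,\ldots,n\}$. Permutations act on the right, and $g\in S_N$ is identified with the matrix $g(p,q)=\mathbf 1[pg=q]$. Inside an expectation, distinct letters denote independent uniform permutations. We put $\hchi_\mu=\chi_\mu/\dim\chi_\mu$, so $|\hchi_\mu|\le1$. All statements about $S_N$ concern large enough $N$. Unless stated otherwise, implicit constants may depend on the words and partitions involved.

A \emph{graph} is finite and directed, with edges labeled by letters. It is \emph{folded} if no vertex has two outgoing, or two incoming, edges with the same label. In a folded graph, $vu$ is the end of the path that starts at $v$ and spells $u$, when there is one. A \emph{core graph} has all degrees at least $2$, and may be disconnected or empty. We denote minus the Euler characteristic by
\[
\kappa(\Gamma)=|E(\Gamma)|-|V(\Gamma)|=\tfrac12\sum_{v}(\deg v-2).
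\]

\section{Preliminaries}\label{sec:prelim}

\subsection{Stable characters of $S_\bullet$}

Let $X_i(g)$ be the number of $i$-cycles of $g$, and give $X_i$ degree $i$. The character $\chi_\mu$ is a polynomial in the $X_i$ of degree $|\mu|$, independent of $N$. Its top-degree part is the Schur function $s_\mu$, written in the power sums $p_i=iX_i$ \cite[\S I.7, Ex.~14]{Macdonald}. Hence the $\chi_\nu$ with $|\nu|\le m$ form a basis of the polynomials of degree at most $m$. Since $X_1^m$ is the character of $(\mathbb C^N)^{\otimes m}$, Schur orthogonality gives
\begin{equation}\label{eq:orth}
\E_g\Big[\chi_\nu(g)\prod_{i=1}^m g(v_i,v_i')\Big]=0\qquad\text{whenever }m<|\nu|.
\end{equation}
We also use the classical identities
\begin{equation}\label{eq:frob}
\E_t\big[\hchi_\mu(gtht^{-1})\big]=\hchi_\mu(g)\hchi_\mu(h),\qquad\E_g\big[\chi_\mu(g^2)\big]=1.
\end{equation}
The second one holds for the irreducible characters of products of symmetric groups as well.

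The function $X_i(g^r)$ equals $rX_{ir}(g)$ plus a linear combination of the $X_j(g)$ with $j<ir$. So there is a finite expansion, with coefficients independent of $N$,
\[
\chi_\mu(g^r)=\sum_\nu\psi^{(r)}_{\mu,\nu}\,\chi_\nu(g).
\]

\begin{lem}\label{lem:psi}
\begin{enumerate}
\item If $r|\nu|<|\mu|$ then $\psi^{(r)}_{\nu,\mu}=0$. If $|\nu|=m$, then $\psi^{(r)}_{\nu,(rm)}$ is $1$ for $\nu=(m)$ and $0$ otherwise.
\item We have $\psi^{(2)}_{\mu,(1)}>0$ for all $\mu\ne\emptyset$, and $\psi^{(2)}_{(d),(m)}>0$ for $1\le m\le d$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The polynomial $\chi_\nu(g^r)$ has degree $r|\nu|$, and its top-degree part is obtained from $s_\nu$ by substituting $p_{ir}$ for $p_i$. The coefficient of $s_{(rm)}$ in it is found by setting all power sums to $1$, because this specialization sends one-row Schur functions to $1$ and all others to $0$.

(2) Let $\rho_m$ be the character of the action on $m$-subsets, so that $\chi_{(m)}=\rho_m-\rho_{m-1}$. By Frobenius reciprocity and \eqref{eq:frob}, $F(m)=\E[\chi_\mu(g^2)\rho_m(g)]$ is the number of irreducible constituents, with multiplicity, of the restriction of $\chi_\mu$ to $S_m\times S_{N-m}$. We have $\psi^{(2)}_{\mu,(m)}=F(m)-F(m-1)$. For $\mu\ne\emptyset$ the branching rule gives $F(1)\ge2>F(0)$.

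Now let $\mu=(d)$ and $m\le d$. The action of $S_m$ on $j$-subsets has $n_j=\min(j,m-j)+1$ constituents. Splitting subsets of $[N]$ according to the size of their intersection with $[m]$, we see that the restrictions of $\rho_d$ and $\rho_{d-1}$ have $\sum_{j=0}^m n_j(d-j+1)$ and $\sum_{j=0}^m n_j(d-j)$ constituents, respectively. So $F(m)=\sum_{j=0}^m(\min(j,m-j)+1)$, which is strictly increasing in $m$.
\end{proof}

The next lemma concerns the first case not covered by \eqref{eq:orth}. For $\nu\vdash m\geq1$ and $v,v'\in[N]^m$, let
\[
\Theta_\nu(v,v')=\E_g\Big[\chi_\nu(g)\prod_{i=1}^mg(v_i,v_i')\Big].
\]
Replacing $g$ by $g^{-1}$ shows that $\Theta_\nu(v,v')=\Theta_\nu(v',v)$.

\begin{lem}\label{lem:theta}
Let $v,v'$ be injective tuples. In each of the following cases, $\Theta_\nu(v,v')$ is a non-zero rational function of $N$ that depends only on $\nu$:
\begin{enumerate}
\item $v$ and $v'$ differ exactly in the last coordinate;
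\item $\nu=(m)$, and $v$ and $v'$ are disjoint.
\end{enumerate}
\end{lem}

\begin{proof}
By the branching rule, the dimension $f_\nu$ of the space of $S_{N-m}$-invariants in the representation of $\chi_\nu$ is the number of standard tableaux of shape $\nu$. So
\[
\Theta_\nu(v,v)=\frac{f_\nu}{N(N-1)\cdots(N-m+1)}\ne0.
\]
By \eqref{eq:orth}, the sum of $\Theta_\nu(v,v')$ over the last coordinate of $v'$ is zero, and only injective $v'$ contribute to it. By symmetry, in case (1) this reads $\Theta_\nu(v,v)+(N-m)\Theta_\nu(v,v')=0$.

On injective tuples, $\dim\chi_\nu\cdot\Theta_\nu$ is the matrix of the projection onto the $\chi_\nu$-isotypic component. For $\nu=(m)$ this component is irreducible, as $f_{(m)}=1$. It consists of functions of the underlying set, because $\chi_{(m)}$ occurs in $\rho_m$. Hence $\Theta_{(m)}(v,v')=\vartheta_j$ depends only on the number $j$ of entries of $v'$ outside $v$. The vanishing sums now read $(j+1)\vartheta_j+(N-m-j)\vartheta_{j+1}=0$ for $0\le j<m$, which proves (2).
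\end{proof}

We also need a simple form of an estimate going back to Bordenave \cite{Bordenave}; see also \cite{BC}.

\begin{lem}\label{lem:centered}
Let $E$ and $E'$ be disjoint sets of entries of a uniformly random permutation matrix, of fixed sizes $s$ and $s'$. Assume that no entry in $E'$ shares a row or a column with another entry in $E\cup E'$. Then
\[
\E\Big[\prod_{\xi\in E}\xi\prod_{\xi\in E'}\big(\xi-\tfrac1N\big)\Big]=O\big(N^{-s-3s'/2}\big).
\]
\end{lem}

\begin{proof}
If two entries of $E$ share a row or a column, the product is zero. Otherwise the expectation is
\[
N^{-s-s'}\sum_{j=0}^{s'}(-1)^{s'-j}\binom{s'}{j}\prod_{i=0}^{s+j-1}\Big(1-\frac iN\Big)^{-1}.
\]
Taking logarithms shows that the coefficient of $N^{-r}$ in the last product is a polynomial in $j$ of degree at most $2r$. The alternating sum annihilates it when $2r<s'$.
\end{proof}

\subsection{Stable primitivity rank and diagrams}\label{subsec:diagrams}

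Let $(u_1,\ldots,u_s)$ be a list of non-trivial cyclically reduced words and $\Gamma$ a folded core graph. For each $i$, let $A_i\subseteq V(\Gamma)$ be a set, possibly empty, which is permuted by $v\mapsto vu_i$. We call $|A_i|$ the \emph{degree} of $u_i$. Each cycle of this permutation gives a closed path spelling a power of $u_i$, which we call a \emph{$u_i$-line}. Together, the lines form an immersion $\lambda\colon P\to\Gamma$ of a disjoint union of circles.

The map $\lambda$ is \emph{algebraic} if each component of $\Gamma$ contains a line, and its fundamental group has no non-trivial free product decomposition in which every line is conjugate into a factor. A component is \emph{trivial} if $\lambda$ is an isomorphism over it. For a single word $w$,
\[
\spi(w)=\inf\frac{\kappa(\Gamma)}{|A|},
\]
where the infimum is over all $(\Gamma,A)$ with $A\neq\emptyset$, with $\lambda$ algebraic, and with no trivial component. This is \cite[Def.~4.1]{PS1}. The efficiency required there says precisely that $A$ is a set rather than a multiset.

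It is convenient to work with a topological condition. We say that $\lambda$ is \emph{filling} if for every homotopy equivalence $h$ from $\Gamma$ to an (unlabeled) core graph, no map homotopic to $h\circ\lambda$ misses the interior of an edge.

\begin{defn}
The data $(\Gamma,A_1,\ldots,A_s)$ is a \textbf{diagram} for $(u_1,\ldots,u_s)$ if $\lambda$ is filling and crosses every edge of $\Gamma$ at least twice.
\end{defn}

\begin{lem}\label{lem:filling}
An algebraic $\lambda$ is filling. A filling $\lambda$ crosses every edge outside the trivial components at least twice. Consequently, if every diagram for $w$ satisfies $\kappa(\Gamma)\ge R|A|$, then $\spi(w)\ge R$.
\end{lem}

\begin{proof}
Suppose that all lines miss an edge $e$ of a connected core graph. If $e$ separates, neither side is a tree, and we get a non-trivial free product decomposition with every line conjugate into a factor. If $e$ does not separate, we get a decomposition $H*\mathbb Z$ with every line conjugate into $H$, and $H\neq1$ if there is a line. This proves the first claim.

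Let $\lambda$ be filling, so that it crosses every edge. Suppose it crosses an edge $e$ exactly once, and let $\Gamma_0$ be the component of $e$. Sliding one end of $e$ along the rest of the line through $e$ gives a homotopy equivalence $\Gamma_0\simeq(\Gamma_0-e)\vee S^1$, which takes this line to $S^1$ and the other lines into $\Gamma_0-e$. If $\Gamma_0-e$ is not a tree, then $\Gamma_0$ is equivalent to the core of $\Gamma_0-e$ joined to $S^1$ by an edge that all lines miss, a contradiction. So $\Gamma_0$ is a circle, and since $e$ is crossed once, it is a trivial component.
\end{proof}

\section{Two operations on words}\label{sec:operations}

For non-trivial cyclically reduced words $u,u'$ and an integer $r\ge1$, define the \emph{join} and the \emph{dilution} by
\[
u\star u'=u\,t\,u'\,t^{-1},\qquad D_r(u)=(b^r\star u)^2\star b.
\]
Here $t$ and $b$ are new letters. Each application of either operation uses its own new letters, and iterated joins are bracketed from the left. The resulting words are cyclically reduced.\footnote{Ta Shma's counterexample to the equality $\spi=\pi-1$, the word $(abab^{-1})^2cac^{-1}$ \cite{TaShma}, is likewise the join of a square with one of its letters.}

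\begin{lem}\label{lem:dilution}
Averaging over the three new letters of $D_r(u)$ gives
\[
\E\big[\hchi_\mu(D_r(u))\,\big|\,u\big]=(\dim\chi_\mu)^{-2}\sum_\nu\psi^{(2)}_{\mu,\nu}\psi^{(r)}_{\nu,\mu}\,\hchi_\nu(u).
\]
Only partitions with $|\nu|\ge|\mu|/r$ have a non-zero coefficient. If $\mu=(rm)$, then exactly one partition of size $m$ has a non-zero coefficient, namely $\nu=(m)$.
\end{lem}

\begin{proof}
By \eqref{eq:frob}, averaging over the letter of the outer join gives
\[
\hchi_\mu\big((b^r\star u)^2\big)\hchi_\mu(b)=(\dim\chi_\mu)^{-2}\sum_\nu\psi^{(2)}_{\mu,\nu}\,\chi_\nu(b^r\star u)\chi_\mu(b).
\]
Averaging over the letter of the inner join turns $\chi_\nu(b^r\star u)$ into $\chi_\nu(b^r)\hchi_\nu(u)$. Finally, $\E[\chi_\nu(b^r)\chi_\mu(b)]=\psi^{(r)}_{\nu,\mu}$. The other claims follow from Lemma \ref{lem:psi}.
\end{proof}

\begin{lem}\label{lem:reduce}
Let $\Gamma$ be a diagram for $(u_1,\ldots,u_s)$ in which $u_1$ has degree $n$. Each of the following changes to the list admits a diagram $\Gamma'$ in which the untouched words keep their degrees. In (1) and (4), the new letters are assumed not to occur in $u_2,\ldots,u_s$.
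\begin{enumerate}
\item If $u_1=u\star u'$, replace it by $u$ and $u'$, both of degree $n$. Here $\kappa(\Gamma')=\kappa(\Gamma)-n$.
\item If $u_1=u^2$, replace it by $u$, of some degree. Here $\kappa(\Gamma')=\kappa(\Gamma)$.
\item Delete a sublist that has no letter in common with the other words. Here $\kappa(\Gamma')\le\kappa(\Gamma)$.
\item If $u_1=D_r(u)$, replace it by $u$, of degree at least $n/r$. Here $\kappa(\Gamma')\le\kappa(\Gamma)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Write $u_1=utu't^{-1}$. As $\Gamma$ is folded, each $t$-edge is crossed at most once in each direction, hence exactly once in each direction. So there are $n$ such edges, their set of tails is $A_1u=A_1u_1=A_1$, and their set of heads is $A'=A_1ut=A_1utu'$. Thus $u$ permutes $A_1$ and $u'$ permutes $A'$. Delete the $t$-edges to get $\Gamma'$. The new lines $\lambda'\colon P'\to\Gamma'$ cross each remaining edge as often as the old ones, and $\Gamma'$, being their union, is a core graph.

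It remains to check that $\lambda'$ is filling. Let $Z$ be $P'$ with $n$ arcs added, one for each $t$-edge, joining the corresponding starting points of $u$ and of $u'$. Then $\Gamma=\Gamma'\cup_{\lambda'}Z$, and $\lambda$ factors through $Z$. Suppose that $h\colon\Gamma'\to\Gamma''$ is a homotopy equivalence to a core graph and that $h\circ\lambda'$ is homotopic to a map $\lambda''$ missing an edge. We may assume that $\lambda''$ sends vertices to vertices. Then $\Gamma''\cup_{\lambda''}Z$ is a core graph, and it is homotopy equivalent to $\Gamma$ compatibly, up to homotopy, with the maps from $Z$. The image of $Z$ in it misses the same edge, contradicting that $\lambda$ is filling.

(2) The word $u$ permutes $A_1\cup A_1u$. The old lines factor through the new ones, so the new map is filling. A trivial component must carry a $u$-line, as otherwise it was trivial to begin with. Delete these components, which are circles, and apply Lemma \ref{lem:filling}.

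(3) The lines of the sublist and the remaining lines have no edge in common. If they had a common vertex, we could blow it up into an edge that separates the two kinds of half-edges, and all lines would miss this edge. So the lines of the sublist occupy whole components, and we delete these.

(4) Apply (1), (2) and (1) again. This replaces $u_1$ by $b^r$ and $u$, of a common degree $n'$, and by $b$, of degree $n$. The lines of the word $b$ cross $n$ edges, once each. Each of these edges must also be crossed by a line of the word $b^r$, and those lines have total length $rn'$. Hence $n\le rn'$. Now delete $b^r$ and $b$ using (3).
\end{proof}

\section{Words with slowly decaying stable characters}\label{sec:proofs}

The following proposition supplies the expensive part of our words. We first show how it yields the main theorems, and prove it in \S\ref{sec:rigid}.

\begin{prop}\label{prop:rigid}
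Let $J\ge1$ and $k\ge\max(J,8)$. There are non-trivial reduced words $z_1,\ldots,z_J$ in the letters $a_1,\ldots,a_k$ with the following properties.
\begin{enumerate}
\item Let $h_1,\ldots,h_J$ be non-trivial reduced words in other letters, and let $c=z_1h_1\cdots z_Jh_J$. Let $\Gamma$ be a diagram for a list consisting of $c$ and of words not involving the $a_i$. Let $Y$ be the set of vertices at which a $c$-line starts or finishes one of the factors $z_j$. Then
\[
\kappa(\Gamma)\ge(k-2)|Y|.
\]
\item Uniformly over fixed permutations $h_1,\ldots,h_J\in S_N$,
\[
\E\big[\chi_{(1)}(z_1h_1\cdots z_Jh_J)\big]=N^{-k}\Big(\frac N{N-1}\Big)^{J}\sum_{p\in[N]}\prod_{j=1}^J\Big(h_j(p,p)-\frac1N\Big)+O\big(N^{-2k+2J+3}\big).
\]
\end{enumerate}
\end{prop}

\subsection{The construction}

We use a partition $\mu\vdash d$, an integer $M$, and a set $\cC$ of \emph{constraints}. A constraint is an ordered pair $\gamma=(I,I')$ of injective tuples in $[M]$ of a common length $m_\gamma$. It comes with a letter $x_\gamma$, a word $u_\gamma$ and a partition $\nu_\gamma\vdash m_\gamma$. There are two versions.
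\begin{description}
\item[(A)] Let $\mu\vdash d\ge2$ be arbitrary and $M=d+1$. For each ordered pair $i\ne i'$ in $[M]$, take the constraint with $I=(l_1,\ldots,l_{d-1},i)$ and $I'=(l_1,\ldots,l_{d-1},i')$, where $l_1<\dots<l_{d-1}$ are the other elements of $[M]$. Put $u_\gamma=x_\gamma$ and $\nu_\gamma=\mu$.
\item[(B)] Let $d=2^L$, $\mu=(d)$ and $M=2d$. For each $m\in\{1,2,4,\ldots,2^L\}$, take all ordered pairs of disjoint increasing $m$-tuples. Put $u_\gamma=D_{d/m}(x_\gamma)$ and $\nu_\gamma=(m)$.
\end{description}
Let $y_1,\ldots,y_M$ be further letters, and let $h_1,\ldots,h_J$ list the words
\begin{equation}\label{eq:rows}
y_{I(l)}\,x_\gamma\,y_{I'(l)}^{-1}\qquad\big(\gamma=(I,I')\in\cC,\ l\in[m_\gamma]\big).
\end{equation}
Note that $J$ is independent of the two remaining parameters, $k$ and $K$. With $z_1,\ldots,z_J$ from Proposition \ref{prop:rigid}, further letters $b_1,\ldots,b_K$, and an enumeration $\gamma_1,\ldots,\gamma_{|\cC|}$ of $\cC$, define
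\[
c=z_1h_1\cdots z_Jh_J,\qquad
w_0=\big(c\star b_1^2\star\cdots\star b_K^2\big)^2\star u_{\gamma_1}\star\cdots\star u_{\gamma_{|\cC|}}.
\]

\subsection{The word measure of $w_0$}

\begin{prop}\label{prop:measure}
In each version there is an integer $C\geq0$, independent of $k$, such that for every large enough $k$ and for $K=k+C+3$,
\[
\big|\E_{w_0}[\hchi_\mu]\big|\ge N^{-K-k-C}.
\]
In version (B), moreover, $\E_{w_0}[\hchi_{\mu'}]=O(N^{-K-k-C-1})$ for every $\mu'$ with $|\mu'|>d$.
\end{prop}

\begin{proof}
Let $\mu'=\mu$ or, in version (B), let $|\mu'|>d$. Put $\Psi_\gamma(x_\gamma)=\E[\hchi_{\mu'}(u_\gamma)\mid x_\gamma]$, so $|\Psi_\gamma|\le1$. If $|\mu'|>d$, then by Lemma \ref{lem:dilution}, $\Psi_\gamma$ is a combination of characters $\chi_\nu$ with $|\nu|>m_\gamma$. If $\mu'=\mu$, it is such a combination plus $r_\gamma\chi_{\nu_\gamma}$, where $r_\gamma$ is a non-zero rational function of $N$ that depends on $\gamma$ only through $m_\gamma$. By \eqref{eq:frob},
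\begin{equation}\label{eq:expansion}
\E_{w_0}[\hchi_{\mu'}]=\frac1{\dim\chi_{\mu'}}\sum_\nu\frac{\psi^{(2)}_{\mu',\nu}}{(\dim\chi_\nu)^K}\;\E\Big[\chi_\nu(c)\prod_{\gamma\in\cC}\Psi_\gamma(x_\gamma)\Big].
\end{equation}
The summand of $\nu=\emptyset$ vanishes, as each $\Psi_\gamma$ has mean zero. The summands with $|\nu|\ge2$ are $O(N^{2-2K})$, which is $O(N^{-K-k-C-1})$ when $K=k+C+3$.

It remains to treat $\nu=(1)$. As a function of $x_\gamma$, the character $\chi_{(1)}(c)=\tr(c)-1$ is a combination of products of at most $m_\gamma$ matrix entries. So if $|\mu'|>d$, this summand vanishes by \eqref{eq:orth}, and the second claim follows.

Let $\mu'=\mu$, and average over the $a_i$ using Proposition \ref{prop:rigid}(2). For a fixed $p$, the points $v_i=py_i$ are independent and uniform, and the $(p,p)$-entry of the word \eqref{eq:rows} is $x_\gamma(v_{I(l)},v_{I'(l)})$. By \eqref{eq:orth},
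\[
\E_{x_\gamma}\Big[\Psi_\gamma(x_\gamma)\prod_{l=1}^{m_\gamma}\big(x_\gamma(v_{I(l)},v_{I'(l)})-\tfrac1N\big)\Big]=r_\gamma\,\Theta_{\nu_\gamma}(v_I,v_{I'}).
\]
Therefore
\begin{equation}\label{eq:mainterm}
\E\Big[\chi_{(1)}(c)\prod_\gamma\Psi_\gamma(x_\gamma)\Big]=N^{1-k}\Big(\frac N{N-1}\Big)^J\Lambda+O\big(N^{-2k+2J+3}\big),
\end{equation}
where
\[
\Lambda=\E_{v\in[N]^M}\prod_{\gamma=(I,I')\in\cC}r_\gamma\,\Theta_{\nu_\gamma}(v_I,v_{I'}).
\]
The constraints come in pairs $(I,I')$ and $(I',I)$, which contribute equal factors. So the product defining $\Lambda$ is non-negative for every $v$. For injective $v$, which has probability tending to $1$, it is a fixed non-zero rational function of $N$ by Lemma \ref{lem:theta}. Hence $\Lambda\ge N^{-C_0}$ for an integer $C_0\geq0$, and $C_0$ does not depend on $k$ because $\Lambda$ does not.

Take $C=C_0+d$ and $k>C_0+2J+3$. The error term in \eqref{eq:mainterm} is then of smaller order than the main term. Since $\psi^{(2)}_{\mu,(1)}>0$, the contribution of $\nu=(1)$ to \eqref{eq:expansion} is at least a positive constant times $N^{1-K-k-C}$. This proves the first claim.
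\end{proof}

\subsection{The diagrams of $w_0$}

\begin{prop}\label{prop:rank}
Every diagram $\Gamma_0$ for $w_0$ of degree $n$ satisfies
\[
\kappa(\Gamma_0)\ge n\Big(\frac Kd+\frac{k-2}{d-1/2}\Big)\ \text{ in version (A)},\qquad
\kappa(\Gamma_0)\ge n\,\frac{(k-2)(L+1)}{3d}\ \text{ in version (B)}.
\]
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:reduce} to undo, in turn, the outer joins, the dilutions, the square and the $K$ inner joins, and then to delete the words $b_i^2$. We obtain a diagram $\Gamma$ for the list consisting of $c$ and all the $x_\gamma$. In it, $c$ has some degree $n_c$, and the set $A_\gamma$ permuted by $x_\gamma$ satisfies $|A_\gamma|\ge nm_\gamma/d$. With $Y$ as in Proposition \ref{prop:rigid}(1),
\begin{equation}\label{eq:cost}
\kappa(\Gamma_0)\ge Kn_c+\kappa(\Gamma)\ge Kn_c+(k-2)|Y|.
\end{equation}
For $v\in V(\Gamma)$, let $S(v)$ be the set of $i\in[M]$ such that some $y_i$-edge leads from $Y$ to $v$. Put $\sigma_v=|S(v)|/M$. Since $\Gamma$ is folded, $\sum_v\sigma_v\le|Y|$.

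Let $\gamma=(I,I')$. The $x_\gamma$-lines cross each of their edges once, so each of these edges is also crossed by a $c$-line, inside one of the factors \eqref{eq:rows}. Such a factor starts and ends in $Y$. Applying this to the outgoing and to the incoming $x_\gamma$-edge at a vertex of $A_\gamma$ gives
\begin{equation}\label{eq:junction}
\frac{nm_\gamma}d\le|A_\gamma|\le\#\big\{v\ \big|\ S(v)\text{ meets both }I\text{ and }I'\big\}.
\end{equation}

\emph{Version (A).} The word $c$ contains $x_\gamma$ exactly $d$ times, so $n\le|A_\gamma|\le dn_c$. A singleton meets both $I$ and $I'$ for a proportion $\frac{d-1}{d+1}$ of the constraints. Also, $(d-\frac12)\sigma_v\ge1$ when $|S(v)|\ge2$. So every $v$ is counted on the right of \eqref{eq:junction} for a proportion at most $(d-\frac12)\sigma_v$ of the constraints. Averaging over $\gamma$ gives $n\le(d-\frac12)|Y|$, and we conclude by \eqref{eq:cost}.

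\emph{Version (B).} For a uniformly random constraint of length $m$, the expected number of pairs in $I\times I'$ with both entries in $S(v)$ is
\[
m^2\,\frac{|S(v)|(|S(v)|-1)}{M(M-1)}\le(m\sigma_v)^2.
\]
Average \eqref{eq:junction} over these constraints and divide by $m$ to get
\[
\frac nd\le\frac1m\sum_v\min\big(1,(m\sigma_v)^2\big)=\sum_{v\colon\sigma_v>0}\sigma_v\min\Big(\frac1{m\sigma_v},\,m\sigma_v\Big).
\]
For any $\sigma>0$, write $\sigma=2^{j_0}\xi$ with $j_0\in\mathbb Z$ and $\frac12<\xi\le1$. Then
\[
\sum_{j\in\mathbb Z}\min\big((2^j\sigma)^{-1},2^j\sigma\big)=2\xi+\xi^{-1}\le3.
\]
Summing over the $L+1$ values of $m$ thus gives $(L+1)n/d\le3|Y|$, and we conclude by \eqref{eq:cost}.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:every}}

In both proofs we take $K=k+C+3$ and let $k\to\infty$ with $\mu$ fixed.

\begin{proof}[Proof of Theorem \ref{thm:every}]
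By Proposition \ref{prop:measure}, $\beta(w_0,\chi_\mu)\le(2k+2C+3)/d$. In particular, $w_0$ does not induce the uniform measure, so it is not primitive and $\spi(w_0)<\infty$. By Proposition \ref{prop:rank} and Lemma \ref{lem:filling}, $\spi(w_0)\to\infty$, and the lower limit of $\spi(w_0)/\beta(w_0,\chi_\mu)$ is at least
\[
\frac12\Big(1+\frac d{d-1/2}\Big)=1+\frac1{4d-2}\quad\text{in version (A)},\qquad\frac{L+1}6\quad\text{in version (B)}.
\]
These numbers are strictly larger than the factors in the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix an integer $L>9R/\varepsilon$ and use version (B). Put
\[
r=\Big\lceil\frac{3k}{\varepsilon d}\Big\rceil,\qquad w=D_r(w_0),\qquad n=rd.
\]
By Lemma \ref{lem:reduce}(4), Proposition \ref{prop:rank} and Lemma \ref{lem:filling},
\[
\spi(w)\ge\frac{(k-2)(L+1)}{3dr}.
\]
The right hand side tends to $\varepsilon(L+1)/9>R$ as $k\to\infty$.

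By Lemma \ref{lem:dilution}, $\dim\chi_{(n)}\cdot\E_w[\chi_{(n)}]$ is a non-zero constant multiple of $\E_{w_0}[\hchi_{(d)}]$, plus a finite combination, with constant coefficients, of the $\E_{w_0}[\hchi_{\mu'}]$ with $|\mu'|>d$. By Proposition \ref{prop:measure}, the first term dominates, and $|\E_w[\chi_{(n)}]|$ is at least a positive constant times $N^{-n-K-k-C}$. For $k\ge2C+3$ we get
\[
\beta(w,\chi_{(n)})\le1+\frac{2k+2C+3}{rd}\le1+\frac{3k}{rd}\le1+\varepsilon.\qedhere
\]
\end{proof}

\section{Words that detect common fixed points}\label{sec:rigid}

In this section we prove Proposition \ref{prop:rigid}. In a folded graph labeled by $a_1,\ldots,a_k$, call a vertex \emph{full} if it has degree $2k$. The \emph{depth} of a vertex is its distance from the non-full vertices, and is $\infty$ if its component has none.

\subsection{Test words}

For $\alpha\ge2$ let $\tau_\alpha=a_2a_1^\alpha a_2$. Fix an even $\alpha\geq2$. The \emph{blocks} are the $k+1$ words
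\[
\tau_\alpha,\ a_1\tau_\alpha,\ \ldots,\ a_k\tau_\alpha.
\]
No block is a prefix of another, so there are exactly $(k+1)^\ell$ words that are products of $\ell$ blocks. The \emph{test word} $T(\alpha,\ell)$ is $\tau_{\alpha+1}\prod_u(u\,\tau_{\alpha+1})$, where $u$ runs over these products in some order. Its subwords $\tau_{\alpha+1}u\,\tau_{\alpha+1}$ are its \emph{cells}.

The next lemma says that in a graph with little branching, few cells can be read near a non-full vertex. The proof uses the standard fact that a function which is almost fixed by an average of contractions of a Hilbert space is almost fixed by each of them.

\begin{lem}\label{lem:test}
Given $\alpha$, $R$ and $\varepsilon>0$, every large enough $\ell$ has the following property. Let $\Gamma$ be any folded graph labeled by $a_1,\ldots,a_k$, and let $B\subseteq V(\Gamma)$ contain all vertices of degree at least $3$. Then at most $\varepsilon|B|(k+1)^\ell$ paths in $\Gamma$ spell a cell of $T(\alpha,\ell)$, meet $B$, and start at depth at most $R$.
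\end{lem}

\begin{proof}
In this proof, $O(\cdot)$ and $o(\cdot)$ refer to $\ell\to\infty$ and are uniform in $\Gamma$ and $B$. Put $\theta=\alpha+3$, which bounds the lengths of the blocks and of $\tau_{\alpha+1}$. Let $U$ be the set of vertices within distance $(\ell+2)\theta$ of $B$. All the paths we count lie in $U$. A shortest path from $B$ to a vertex is determined by its first edge and its length, so at most $2k|B|$ vertices lie at any given distance from $B$. In particular, $|U|=O(\ell)|B|$.

For a word $g$ and $f\in\ell^2(V(\Gamma))$, let $(\sT_gf)(v)$ be $f(vg)$ if $vg$ is defined and $0$ otherwise. These operators are contractions. They satisfy $\sT_{gg'}=\sT_g\sT_{g'}$ for concatenations, and $\sT_{g^{-1}}=\sT_g^*$. Define
\[
f_0=\mathbf 1_U,\qquad f_{n+1}=\mathbf 1_U\cdot\frac1{k+1}\sum_{g\text{ a block}}\sT_gf_n.
\]
Thus $f_n(v)$ is the proportion of products of $n$ blocks that can be read from $v$ with every block starting and ending in $U$, and $0\le f_{n+1}\le f_n\le1$. A path spelling a cell $\tau_{\alpha+1}u\,\tau_{\alpha+1}$ is determined by $u$ and the vertex where $u$ starts. So it suffices to prove that
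\begin{equation}\label{eq:goal}
\sum_{v\in Z}f_\ell(v)=o(1)|B|,
\end{equation}
where $Z$ is the set of vertices of depth at most $R+\theta$.

If $v$ is at distance more than $j\theta$ from $B$, then there is no branching within distance $j\theta$ of $v$. At most one product of $j$ blocks can then be read from $v$ in each of the at most two directions, so $f_n(v)\le2(k+1)^{-j}$ for all $n\ge j$. Grouping the vertices by their distance from $B$, we get for $\ell/2\le n\le\ell$
\begin{equation}\label{eq:sqrt}
\|f_n\|^2\le\sum_v\sqrt{f_n(v)}\le O(1)|B|\sum_{j\ge0}(k+1)^{-j/2}+\sqrt2\,|U|(k+1)^{-n/2}=O(1)|B|.
\end{equation}
Hence some $n$ with $\ell/2\le n<\ell$ satisfies $\|f_n\|^2-\|f_{n+1}\|^2=O(1/\ell)|B|$. Put $f=f_n$. Since $f$ is supported on $U$,
\[
\frac1{k+1}\sum_{g\text{ a block}}\|\sT_gf-f\|^2\le2\|f\|^2-2\langle f_{n+1},f\rangle\le2\|f_n\|^2-2\|f_{n+1}\|^2=o(1)|B|.
\]
So the estimate
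\begin{equation}\label{eq:invariant}
\|\sT_gf-f\|^2=o(1)|B|
\end{equation}
holds when $g$ is a block. It follows for $g=a_i$, because
\[
\|\sT_{a_i}f-f\|\le\|f-\sT_{\tau_\alpha}f\|+\|\sT_{a_i\tau_\alpha}f-f\|.
\]
It follows for $g=a_i^{-1}$ by \eqref{eq:sqrt}, because every contraction satisfies $\|\sT^*f-f\|^2\le2\|f\|\,\|\sT f-f\|$. By the triangle inequality, \eqref{eq:invariant} holds for each of the finitely many words of length at most $R+\theta+1$.

For every $v\in Z$, one of these words $g$ cannot be read from $v$, and then $(\sT_gf)(v)=0$. Therefore $\sum_{v\in Z}f(v)^2=o(1)|B|$. H\"older's inequality and \eqref{eq:sqrt} now give \eqref{eq:goal}:
\[
\sum_{v\in Z}f_\ell(v)\le\sum_{v\in Z}f(v)\le\Big(\sum_{v\in Z}f(v)^2\Big)^{1/3}\Big(\sum_v\sqrt{f(v)}\Big)^{2/3}=o(1)|B|.\qedhere
\]
\end{proof}

We can now define the words $z_j$. Put $Q=8Jk^2$. An \emph{arm} is a product $\zeta=T_1\cdots T_Q$ of test words $T_i=T(\alpha_i,\ell_i)$, chosen one after the other as follows. Let $R_0=1$, and let $R_i$ be the length of $T_1\cdots T_i$. We require that $\ell_i\ge3$ and that $\ell_i$ satisfy Lemma \ref{lem:test} for $\alpha_i$, $R=R_{i-1}$ and $\varepsilon=1/Q$. Choose $2J$ arms $\zeta_1,\ldots,\zeta_{2J}$, using distinct even numbers $\alpha$ for all $2JQ$ test words, and put
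\[
z_j=\zeta_{2j-1}\,a_3\,\zeta_{2j}^{-1}.
\]
These words are reduced. The runs of $a_1$ of length at least $2$ in the arms are exactly the middles of the words $\tau_\alpha$ and $\tau_{\alpha+1}$. So for even $\alpha$, the word $\tau_{\alpha+1}$ occurs only as a separator in its own test word. It follows that
\begin{equation}\label{eq:unique}
\text{each cell occurs exactly once in the words }z_1^{\pm1},\ldots,z_J^{\pm1}.
\end{equation}

\subsection{Proof of Proposition \ref{prop:rigid}(1)}

Write $\kappa=\kappa(\Gamma)$, and let $B$ be the set of vertices of degree at least $3$ in $\Gamma$, so $|B|\le2\kappa$. Fullness and depth refer to the subgraph consisting of all vertices and of the edges labeled by $a_1,\ldots,a_k$.

We claim that whenever a $c$-line spells a cell, forwards or backwards, the corresponding path meets $B$. Suppose not. The first edge of the path is crossed a second time, necessarily by a $c$-line. Lines do not backtrack and all vertices of the path have degree $2$, so this second passage follows the entire path. By \eqref{eq:unique}, the two passages occupy the same position in $c$, and they do so at the same vertex. Since $\Gamma$ is folded, they started reading $c$ at the same vertex, so they are the same passage. This contradiction proves the claim.

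Fix an arm $\zeta=T_1\cdots T_Q$. Let $A$ be the set of non-full vertices at which a $c$-line, or its reverse, starts to spell $\zeta$. For each $i$, the paths spelling $\zeta$ from $A$ contain $|A|(k+1)^{\ell_i}$ distinct paths spelling cells of $T_i$. All of these meet $B$ and start at depth at most $R_i$. By Lemma \ref{lem:test}, at most $\frac{|B|}Q(k+1)^{\ell_i}$ of them start at depth at most $R_{i-1}$. At most $(k+1)^{\ell_i}$ of them start at any one vertex. So at least $|A|-|B|/Q$ vertices have depth in $(R_{i-1},R_i]$.

These $Q$ intervals are disjoint, and every vertex of positive depth lies in $B$. Hence $Q(|A|-|B|/Q)\le|B|$, that is, $|A|\le2|B|/Q\le4\kappa/Q$. Summing over the $2J$ arms, $Y$ contains at most $8J\kappa/Q=\kappa/k^2$ non-full vertices. Each full vertex contributes at least $k-1$ to $\kappa$, so
\[
|Y|\le\frac\kappa{k-1}+\frac\kappa{k^2}\le\frac\kappa{k-2}.
\]
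This proves the first part of the proposition.\qed

\subsection{Proof of Proposition \ref{prop:rigid}(2)}

For $g\in S_N$, let $\mathring g$ be the matrix with entries $g(p,q)-\frac1N$. The map $g\mapsto\mathring g$ is multiplicative. Let $\phi_p=\prod_{i=1}^ka_i(p,p)$ be the indicator that $p$ is a common fixed point of $a_1,\ldots,a_k$.

\begin{lem}\label{lem:fixed}
Let $\emptyset\ne H\subseteq[J]$ and $X=\prod_{j\in H}\mathring z_j(p_j,q_j)$. Uniformly in the points $p_j,q_j\in[N]$,
\[
\E[X]=O\big(N^{-k+J+1}\big)\qquad\text{and}\qquad\E\Big[X\Big(1-\sum_p\phi_p\Big)\Big]=O\big(N^{-2k+J+3}\big).
\]
\end{lem}

\begin{proof}
\emph{Expansion into terms.} Take disjoint paths spelling $z_j$ for $j\in H$. Expanding the matrix products writes $X$ as a sum over maps $\omega$ from the vertices of these paths to $[N]$, with prescribed values at the ends. Each $\omega$ defines a graph $\Sigma$, not necessarily folded. Its vertices are the values of $\omega$, and it has one edge $e$ for each entry $\xi_e=a_i(p,q)$ that occurs. If $\xi_e$ occurs $n_e$ times, the summand of $\omega$ is $\prod_e(\xi_e-\frac1N)^{n_e}$. As the $z_j$ are reduced, only images of ends can be leaves. Therefore
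\begin{equation}\label{eq:euler}
\kappa(\Sigma)\ge i(k-1)-J\qquad\text{if $\Sigma$ has at least $i$ vertices of degree at least $2k$.}
\end{equation}

Call $e$ \emph{single} if $n_e=1$. For every other edge, write
\[
\big(\xi_e-\tfrac1N\big)^{n_e}=\Big[\big(1-\tfrac1N\big)^{n_e}-\big(-\tfrac1N\big)^{n_e}\Big]\xi_e+\big(-\tfrac1N\big)^{n_e}
\]
and expand. Call $e$ \emph{kept} if the first summand is chosen, and \emph{dropped} otherwise. This writes $X$ as a sum of \emph{terms}. The \emph{type} of a term records these choices and which vertices $\omega$ identifies. There are boundedly many types, each with at most $N^{|V(\Sigma)|}$ terms. We may assume that the kept edges form a folded graph, as otherwise the term is identically zero.

\emph{The size of a type.} Let $B$ consist of the images of the ends and of the vertices of degree at least $3$ in $\Sigma$. Call a single edge \emph{isolated} if it has no endpoint in $B$. Since the $z_j$ are reduced, the entry of an isolated edge shares no row or column with the entry of another edge with the same label. Let $s$ be the number of isolated edges, and put
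\[
\delta=\kappa(\Sigma)+\frac s2+\sum_{e\text{ dropped}}(n_e-1).
\]
Expand the factors of the single edges that are not isolated, and apply Lemma \ref{lem:centered} to each letter. This shows that the terms of one type have total expectation $O(N^{-\delta})$.

Multiplying a term by $\phi_{p'}$ adds to $\Sigma$ the $k$ loops at $p'$, where not already present, giving a graph $\Sigma^+$. If $p'\notin V(\Sigma)$, there are at most $N$ choices for $p'$ and we gain a factor $O(N^{-k})$. If $p'\in V(\Sigma)$, there are boundedly many choices and at most two edges cease to be isolated. So after multiplication by $\sum_{p'}\phi_{p'}$, the terms of one type have total expectation $O(N^{1-\delta})$. Hence the types with $\delta\ge2k-J-2$ satisfy both bounds of the lemma.

\emph{The remaining types.} Suppose $\delta<2k-J-2$. We claim that all $k$ loops at some vertex $p$ are kept edges. By \eqref{eq:euler}, $\Sigma$ has at most one vertex of degree at least $2k$, and $\delta-\kappa(\Sigma)<2k$. Also,
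\[
\sum_{v\colon\deg v\ge3}(\deg v-2)\le2\kappa(\Sigma)+2J<4k.
\]
As $J\le k$, this gives $|B|\le6k$ and $\sum_{v\in B}\deg v\le16k$. So at most $16k$ single edges are not isolated, while
\[
s+\sum_{e\text{ dropped}}n_e\le2(\delta-\kappa(\Sigma))<4k.
\]
In total, at most $20k$ edges of the paths are mapped to edges that are not kept.

Let $\Gamma$ be the folded graph on $V(\Sigma)$ formed by the kept edges. Let $T(\alpha,\ell)$ be the first test word of one of the arms in our paths. Each of its letters lies in at most two cells, and $40k\le\frac12(k+1)^\ell$. So at least half of its cells are mapped to paths in $\Gamma$. Each such path meets $B$. Otherwise, a second passage through its first edge would follow the entire path, contradicting \eqref{eq:unique}. Since $|B|/Q<\frac12$, Lemma \ref{lem:test} shows that one of these paths starts at a vertex $p$ of depth greater than $R_0=1$ in $\Gamma$. Then $p$ and all its neighbors are full. There is at most one full vertex, so all edges of $\Gamma$ at $p$ are loops. This proves the claim.

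By \eqref{eq:euler}, $\delta\ge k-1-J$, which gives the first bound. For the second, each term of this type is unchanged by multiplication by its $\phi_p$. So we only need to bound its product with $\sum_{p'\ne p}\phi_{p'}$. For $p'\neq p$, the graph $\Sigma^+$ has two vertices of degree at least $2k$, and $\kappa(\Sigma^+)\ge2k-2-J$ as in \eqref{eq:euler}. Each vertex of $\Sigma^+$ contributes a factor of at most $N$ and each edge a factor $O(1/N)$, so the total is $O(N^{-2k+J+2})$.
\end{proof}

We now finish the proof of the proposition. The event $\phi_p=1$ has probability $N^{-k}$. Conditioned on it, the $a_i$ are independent uniform permutations of $[N]\setminus\{p\}$, and
\[
\mathring z_j=z_j'+\Pi_p.
\]
Here $z_j'$ is the centered matrix of $z_j$ as a permutation of $[N]\setminus\{p\}$, padded with zeros, and $\Pi_p$ is the orthogonal projection onto the line spanned by $e_p-\frac1N\mathbf 1$. Expand $\prod_{j=1}^J\mathring z_j(p_j,q_j)$ accordingly. By the first bound of Lemma \ref{lem:fixed}, applied in $S_{N-1}$, every summand that involves some $z_j'$ has conditional expectation $O(N^{-k+J+1})$. Summing over $p$ and using the second bound, we obtain
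\[
\E\Big[\prod_{j=1}^J\mathring z_j(p_j,q_j)\Big]=N^{-k}\sum_p\prod_{j=1}^J\Pi_p(p_j,q_j)+O\big(N^{-2k+J+3}\big).
\]
For fixed permutations $h_j$, the character $\chi_{(1)}(z_1h_1\cdots z_Jh_J)=\tr(\mathring z_1h_1\cdots\mathring z_Jh_J)$ is a sum of $N^J$ such products. Its expectation is therefore
\[
N^{-k}\sum_p\tr(\Pi_ph_1\cdots\Pi_ph_J)+O\big(N^{-2k+2J+3}\big).
\]
Finally, $\Pi_p$ has rank one and $\Pi_ph\,\Pi_p=\frac N{N-1}\big(h(p,p)-\frac1N\big)\Pi_p$ for every $h\in S_N$. This gives the stated formula.\qed

\section{Open questions}\label{sec:open}

\begin{itemize}
\item We have refuted one of the two inequalities in Conjecture \ref{conj:PS}. We do not know whether the other one, $\inf_{\mu\neq\emptyset}\beta(w,\chi_\mu)\le\spi(w)$, always holds. Is this infimum attained, and does it have an intrinsic description?
\item For $d$ a power of two, the supremum of $\spi(w)/\beta(w,\chi_{(d)})$ over non-primitive non-powers lies between $\frac16\log_2d$ and $d$, by Theorem \ref{thm:every} and \eqref{eq:known}. What is its order of growth?
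\item Our words are very long and use many letters. Does Conjecture \ref{conj:PS} already fail in rank three?
\item Our construction relies on common fixed points of permutations, and it does not settle the parallel \cite[Conj.~1.4]{PS1} for unitary, orthogonal and symplectic groups. Does that conjecture hold?
\end{itemize}

\begin{thebibliography}{Mac95}

\bibitem[BC19]{BC}
C.~Bordenave and B.~Collins, \emph{Eigenvalues of random lifts and polynomials of random permutation matrices}, Ann. of Math. 190 (2019).

\bibitem[Bor20]{Bordenave}
C.~Bordenave, \emph{A new proof of Friedman's second eigenvalue theorem and its extension to random lifts}, Ann. Sci. \'Ec. Norm. Sup\'er. 53 (2020).

\bibitem[Cas24]{Cassidy}
E.~Cassidy, \emph{Random permutations acting on $k$-tuples have near-optimal spectral gap and $k=\mathrm{poly}(n)$}, preprint, 2024.

\bibitem[HP23]{HP}
L.~Hanany and D.~Puder, \emph{Word measures on symmetric groups}, Int. Math. Res. Not. (2023); arXiv:2009.00897.

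\bibitem[Mac95]{Macdonald}
I.~G.~Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem[MP19]{MP}
M.~Magee and D.~Puder, \emph{Matrix group integrals, surfaces, and mapping class groups I: $U(n)$}, Invent. Math. 218 (2019).

\bibitem[PP15]{PP}
D.~Puder and O.~Parzanchevski, \emph{Measure preserving words are primitive}, J. Amer. Math. Soc. 28 (2015).

\bibitem[PS23]{PS1}
D.~Puder and Y.~Shomroni, \emph{Stable invariants of words from random matrices}, with an appendix with D.~Ernst-West and M.~Seidel, arXiv:2311.17733.

\bibitem[PS25]{PS2}
D.~Puder and Y.~Shomroni, \emph{Stable invariants of words from random matrices II: formulas and extensions}, arXiv:2509.17271.

\bibitem[TS26]{TaShma}
N.~Ta Shma, \emph{Cycle counting and character expectations using alternating structures}, arXiv:2608.27593.

\bibitem[Wil24]{Wilton}
H.~Wilton, \emph{Rational curvature invariants of 2-complexes}, Proc. R. Soc. A 480 (2024).

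\end{thebibliography}

\end{document}
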